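\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Group orders lie between total orders and ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
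\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\LG}{\mathbf{LG}}

\begin{document}

\begin{abstract}
We locate several classical orderability theorems among the weak forms of choice. There is a model of ZF with dependent choices in which every set can be totally ordered, yet some locally free group has no left-order and neither does its torsion-free abelianization. The local-to-global theorems for bi-orders and for left-orders are each equivalent to the ultrafilter lemma, which answers two questions of Corson. In contrast, the ultrafilter lemma can fail while all locally free groups and all torsion-free abelian groups are bi-orderable and all locally indicable groups are left-orderable.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the standard theorems on ordering groups compare, over Zermelo-Fraenkel set theory $\ZF$, with two consequences of the axiom of choice $\AC$. The \emph{ordering principle} says that every set has a total order, and the stronger \emph{ultrafilter lemma} says that every proper filter on a set is contained in an ultrafilter. A \emph{left-order} on a group is a total order invariant under left multiplication, and a \emph{bi-order} is invariant on both sides. A group has a property \emph{locally} if all its finitely generated subgroups have it. By compactness, the ultrafilter lemma gives the following local-to-global theorem, denoted $\LG$:

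\begin{center}
\emph{Every locally bi-orderable group is bi-orderable.}
\end{center}

In particular it gives bi-orders on all locally free groups and all torsion-free abelian groups. Corson \cite[Theorems A and B]{C} constructed models of $\ZF$ containing groups of both kinds which can be totally ordered as sets but have no bi-order. In his first model the groups are unions of $\omega$-chains of bi-orderable retracts, and his second model satisfies the principle of dependent choices $\DC$.

We strengthen these theorems in two ways. In our model \emph{every} set has a total order, and the locally free group is not even \emph{left}-orderable. Write $L$ for the constructible universe and $\DC_\delta$ for dependent choices of length $\delta$, so that $\DC_\omega$ is $\DC$ (see \cite[Chapter 8]{J1}).

\begin{bigtheorem}\label{total}
Let $\lambda$ be an infinite regular cardinal of $L$. Some cardinal-preserving generic extension of $L$ has an inner model of $\ZF$ with the following properties.
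\begin{enumerate}
\item There is a group $\G$ which
\begin{enumerate}
\item is locally free;
\item is the union of an increasing sequence $\{\G_\beta\}_{\beta<\lambda}$ of bi-orderable retracts;
\item is not left-orderable.
\end{enumerate}
\item The abelianization $\At$ of $\G$
\begin{enumerate}
\item is torsion-free;
\item is the union of an increasing sequence $\{\At_\beta\}_{\beta<\lambda}$ of bi-orderable retracts;
\item is not left-orderable.
\end{enumerate}
\item Every set injects into $\eta\times\mathcal P(\omega)$ for some ordinal $\eta$. In particular the ordering principle holds.
\item $\DC_\delta$ holds for every infinite cardinal $\delta<\lambda$.
\end{enumerate}
\end{bigtheorem}

The cases $\lambda=\omega$ and $\lambda=\omega_1$ contain Corson's two theorems. The consistency of the ordering principle with (4) and $\neg\AC$ goes back to Pincus \cite{P}, and Holy and Schilhan \cite{HS} give a modern proof. We use a different construction, based on an invariant measure, and the measure is what rules out the group orders.

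Corson asked whether $\LG$ is strictly weaker than the ultrafilter lemma, and whether it is strictly stronger than the ordering principle \cite[Section 5]{C}. By Theorem \ref{total} the second answer is yes, even over $\ZF+\DC$. The first answer is no.

\begin{bigtheorem}\label{local}
The following are equivalent in $\ZF$.
\begin{enumerate}
\item The ultrafilter lemma.
\item Every locally bi-orderable group is bi-orderable.
\item Every locally bi-orderable metabelian group is bi-orderable.
\item Every locally left-orderable group is left-orderable.
\end{enumerate}
\end{bigtheorem}

The analogous equivalence for ordering formally real fields is due to Berr, Delon and Schmid \cite{BDS}. One might now expect that ordering the groups of Theorem \ref{total} also takes the full ultrafilter lemma, but this is false. Recall that a group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\Z$.

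\begin{bigtheorem}\label{converse}
If $\ZF$ is consistent then so is $\ZF$ together with all of the following.
\begin{enumerate}
\item Every group whose finitely generated subgroups are residually torsion-free nilpotent is bi-orderable. This includes all locally free groups and all torsion-free abelian groups.
\item Every locally indicable group is left-orderable.
\item Every partial order extends to a total order.
\item The ultrafilter lemma is false.
\end{enumerate}
\end{bigtheorem}

The consistency of (3) with (4) is a theorem of Felgner and Truss \cite{FT}. Our model adds a generic relation to a Cohen model, an idea going back to Mathias \cite{M}. The ultrafilter lemma fails there because compactness fails for linear equations modulo $2$; see \cite{LSSTZ} for a related separation of compactness principles.

\begin{corollary}\label{between}
If $\ZF$ is consistent, each of the following is strictly stronger than the ordering principle and strictly weaker than the ultrafilter lemma.
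\begin{enumerate}[(i)]
\item Every torsion-free abelian group is bi-orderable.
\item Every locally free group is bi-orderable.
\item Every locally free group is left-orderable.
\item Every locally indicable group is left-orderable.
\end{enumerate}
\end{corollary}

Indeed, each statement is a classical consequence of the ultrafilter lemma (for (iv) use the argument of \cite{BH}). Each gives a total order on any set $X$ when applied to the free or free abelian group on $X$. Theorems \ref{total} and \ref{converse} show that these implications do not reverse.

Section \ref{prelim} describes the kind of inner model we use. Sections \ref{secA}, \ref{secB} and \ref{secC} prove the three theorems and are independent of one another. Section \ref{concluding} lists what remains open.

\section{Inner Model Preliminaries}\label{prelim}

As usual, speaking of generic extensions of $L$ abbreviates a relative consistency proof. Let $L[H]$ be such an extension and fix a set $O\in L[H]$. The word \emph{definable} will mean definable in $L[H]$ with $O$ and ordinals allowed as parameters. Thus all constructible sets are definable. By the reflection principle there is a class function $\Phi$, given by a fixed formula with parameter $O$, such that for each $t$ the sets definable from $t$ are exactly the sets $\Phi(\xi,t)$ with $\xi\in\Ord$.

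Let $T$ be a definable set whose members are subsets of $L$. Let $\N(O,T)$ be the class of all $x$ such that every member of the transitive closure of $\{x\}$ is definable from finitely many members of $T$. By the standard argument for hereditarily ordinal definable sets \cite[Chapter 13]{J2}, this is a transitive model of $\ZF$ which includes $L$ and has $T$ as an element. We often use the following immediate fact: a subset of $\N(O,T)$ which is definable from finitely many elements of $\N(O,T)$ belongs to $\N(O,T)$.

Orders on a group $G$ will be given by their \emph{positive cones}. Left-orders correspond to subsemigroups $P$ with $G=P\sqcup P^{-1}\sqcup\{1\}$, and bi-orders to those $P$ which are also invariant under conjugation. We write $[g,h]=ghg^{-1}h^{-1}$. Finally, the ultrafilter lemma is equivalent in $\ZF$ to the compactness theorem for propositional logic \cite[Chapter 2]{J1}.

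\section{Theorem \ref{total}}\label{secA}

As in \cite{C}, the group will be built from many free factors, and a supposed order will be refuted by symmetries of a factor which its definition does not involve.

Work in $L$. Let $F$ be the free group on $\{x_\alpha,y_\alpha\}_{\alpha<\lambda}$ and put $F_\beta=\langle x_\alpha,y_\alpha\mid\alpha<\beta\rangle$. The restricted direct product
$$\Gamma=\bigoplus_{\alpha<\lambda}\Aut(\langle x_\alpha,y_\alpha\rangle)$$
acts on $F$ and preserves each $F_\beta$. For $\beta<\lambda$ let $\Gamma_\beta\unlhd\Gamma$ be the kernel of the action on $F_\beta$, and let $Q_\beta=\Gamma/\Gamma_\beta$.

\subsection{The measure algebra}
A \emph{measure algebra} is a Boolean $\sigma$-algebra $\B$ with a strictly positive, countably additive probability measure $\mu$. It is complete and satisfies the countable chain condition. Any Boolean algebra with a finitely additive probability measure has a \emph{completion}, which is a measure algebra: factor out the null elements and complete in the metric $\mu(a\mathbin{\triangle}b)$. Measure-preserving automorphisms extend to the completion, and measure-preserving embeddings of measure algebras preserve countable meets. See \cite{F} for these facts.

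\begin{definitions}
A \emph{$\Gamma$-algebra} is a measure algebra $\B$ with a measure-preserving action of $\Gamma$ such that $\bigcup_{\beta<\lambda}\B_\beta$ is metrically dense, where $\B_\beta$ is the subalgebra of elements fixed by $\Gamma_\beta$. The $\B_\beta$ increase with $\beta$, and $Q_\beta$ acts on $\B_\beta$.

A \emph{random partition of $Q_\beta$} is a function $e:Q_\beta\times Q_\beta\to\B$ such that
\begin{gather*}
e(\sigma,\sigma)=1,\qquad e(\sigma,\tau)=e(\tau,\sigma),\qquad e(\sigma,\tau)\wedge e(\tau,\rho)\leq e(\sigma,\rho),\\
\gamma e(\sigma,\tau)=e(\gamma\sigma,\gamma\tau)
\end{gather*}
for all $\sigma,\tau,\rho\in Q_\beta$ and $\gamma\in\Gamma$. A \emph{labelling} of $e$ is a sequence $\{b_n\}_{n\in\omega}$ in $\B_\beta$ such that for all $\sigma,\tau\in Q_\beta$
$$e(\sigma,\tau)=\bigwedge_{n\in\omega}(\sigma b_n\leftrightarrow\tau b_n).$$
\end{definitions}

\begin{proposition}\label{saturated}
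There is a $\Gamma$-algebra in which every random partition of every $Q_\beta$ has a labelling.
\end{proposition}

\begin{proof}
We first extend a given $\Gamma$-algebra $\B$ so as to label one random partition $e$ of $Q_\beta$. This step is the relative Bernoulli extension familiar from ergodic theory. Let $\Omega$ be the Stone space of $\B$ and let $Y=(2^\omega)^{Q_\beta}$, with the action $(\gamma y)(\sigma)=y(\gamma^{-1}\sigma)$. An ultrafilter $p\in\Omega$ gives an equivalence relation $\{(\sigma,\tau)\mid e(\sigma,\tau)\in p\}$ on $Q_\beta$. Let $\nu_p$ be the distribution of a point of $Y$ which is constant on each class, the values on the classes being independent and uniformly distributed. For clopen $D\subseteq\Omega\times Y$ put
$$\mu'(D)=\int\nu_p(\{y\mid(p,y)\in D\})\,d\mu(p).$$
The integrand is locally constant, so the integral is a finite sum. The finitely additive measure $\mu'$ extends $\mu$. It is invariant under the diagonal action of $\Gamma$, because $\gamma$ carries $\nu_p$ to $\nu_{\gamma p}$. Since $\Gamma_\beta$ acts trivially on $Y$, the completion $\B'$ of the clopen algebra is a $\Gamma$-algebra extending $\B$.

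Let $b_n\in\B'_\beta$ be the event $y(1)(n)=1$, so that $\sigma b_n$ is the event $y(\sigma)(n)=1$. In $\B'$ the element $\bigwedge_{n<m}(\sigma b_n\leftrightarrow\tau b_n)$ lies above $e(\sigma,\tau)$, and their difference has measure at most $2^{-m}$. Hence $\{b_n\}$ labels $e$ in $\B'$ and in all further extensions.

Iterating this step, and taking the completion of the union at limit stages, we extend any $\Gamma$-algebra to one in which all its random partitions are labelled. Start with $\{0,1\}$ and perform this larger step $\lambda^+$ times. The union is metrically complete, so it is a $\Gamma$-algebra. A random partition in the union has at most $\lambda$ values. It therefore occurs at some stage and is labelled at the next.
\end{proof}

\subsection{The model}
Fix $\B\in L$ as in Proposition \ref{saturated} and let $H\subseteq\B$ be generic over $L$. Put
$$O=\{\gamma H\mid\gamma\in\Gamma\},\qquad T_\beta=\{K\cap\B_\beta\mid K\in O\},\qquad \N=\N\Big(O,\bigcup_{\beta<\lambda}T_\beta\Big).$$
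Write $H_\beta=H\cap\B_\beta$, so that $T_\beta=\{\sigma^{-1}H_\beta\mid\sigma\in Q_\beta\}$. For $\alpha\leq\beta$ every member of $T_\alpha$ is definable from $H_\beta$. Hence each element of $\N$ has the form $\Phi(\xi,H_\beta)$.

Each $K\in O$ is generic and gives the same extension and the same orbit $O$. Therefore, for a formula $\psi$ whose other parameters are $O$ and constructible sets, Boolean values satisfy
\begin{equation}\label{symmetry}
\gamma\|\psi(\dot H)\|=\|\psi(\gamma^{-1}\dot H)\|.
\end{equation}
If $\{b_n\}\in L$ labels a random partition $e$ of $Q_\beta$, then genericity gives
\begin{equation}\label{labels}
e(\sigma,\tau)\in H\iff\{n\mid b_n\in\sigma^{-1}H_\beta\}=\{n\mid b_n\in\tau^{-1}H_\beta\}.
\end{equation}
Taking $e(\sigma,\tau)=0$ for all $\sigma\neq\tau$, we see that $Q_\beta$ acts freely on $T_\beta$.

\subsection{Theorem \ref{total} (1) \& (2)}
For $w\in F$ let $\beta(w)$ be the least $\beta$ with $w\in F_\beta$. This ordinal is constant on $\Gamma$-orbits. For $K\in O$ define
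$$[w]_K=\{(\gamma K\cap\B_{\beta(w)},\gamma w)\mid\gamma\in\Gamma\}.$$
Then $[w]_{\gamma^{-1}K}=[\gamma w]_K$. The map $w\mapsto[w]_H$ is injective. For if $[v]_H=[w]_H$ and $\beta=\beta(w)$, then some $\gamma$ has $v=\gamma w$ and $H_\beta=\gamma H_\beta$; freeness gives $\gamma\in\Gamma_\beta$, and so $v=w$.

Let $\G=\{[w]_K\mid w\in F\}$, with multiplication $[v]_K[w]_K=[vw]_K$, and let $\G_\beta$ be the image of $F_\beta$. These objects do not depend on $K\in O$, since $\Gamma$ acts by automorphisms preserving $F_\beta$. Nor does the retraction $\G\to\G_\beta$ induced by killing the generators of index at least $\beta$. So all of them are definable, uniformly in $\beta$. Each $[w]_H$ is a subset of $\N$ definable from $H_{\beta(w)}$. It follows that $\G$, the sequence $\{\G_\beta\}_{\beta<\lambda}$ and the retractions belong to $\N$.

\medskip
\noindent\textbf{(a) \& (b).} The isomorphism $F_\beta\to\G_\beta$ given by $w\mapsto[w]_H$ is definable from $H_\beta$, so it lies in $\N$. The retractions induce retractions of $\At$ onto the images $\At_\beta$ of the $\G_\beta$, and $\At_\beta$ is isomorphic in $\N$ to the abelianization of $F_\beta$. Both $F_\beta$ and its abelianization have bi-orders in $L$. This proves (b) for both groups. Part (a) follows because every finite subset of $\G$ lies in some $\G_\beta$.

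\medskip
\noindent\textbf{(c).} Call $P\subseteq\G$ a \emph{half} if it is a subsemigroup which omits $1$ and contains $g$ or $g^{-1}$ for each $g\notin[\G,\G]$. A positive cone of $\G$ is a half, and so is the preimage of a positive cone of $\At$. It suffices to show that $\N$ contains no half.

Suppose that $\Phi(\xi,H_\beta)$ is a half. For $w\in F$ put
$$d=\|\Phi(\xi,\dot H_\beta)\text{ is a half}\|,\qquad c(w)=d\wedge\|[w]_{\dot H}\in\Phi(\xi,\dot H_\beta)\|.$$
Since $d\in H$ we have $\mu(d)>0$. Elements $\gamma\in\Gamma_\beta$ fix $\B_\beta$ pointwise, so \eqref{symmetry} gives $\gamma d=d$ and $\gamma c(w)=c(\gamma w)$.

Let $x=x_\beta$, $y=y_\beta$ and $z=(xy)^{-1}$. As $\Gamma_\beta$ includes $\Aut(\langle x,y\rangle)$, the number $m=\mu(c(u)\wedge c(v))$ is the same for all bases $(u,v)$ of $\langle x,y\rangle$. The four elements $c(x^{\pm1})\wedge c(y^{\pm1})$ partition $d$, so $\mu(d)=4m$. Now consider the six elements
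$$c(u^\epsilon)\wedge c(v^\epsilon),\qquad\{u,v\}\text{ a two-element subset of }\{x,y,z\},\quad\epsilon=\pm1.$$
Each has measure $m$ and lies below $d$. Two of them with the same sign are disjoint, because $xyz=1=z^{-1}y^{-1}x^{-1}$. Two with opposite signs are disjoint, because they share a letter $u$ and $c(u)\wedge c(u^{-1})=0$. Thus $6m\leq\mu(d)=4m$, contradicting $\mu(d)>0$.

\subsection{Theorem \ref{total} (3)}
For $\beta<\lambda$ and $\xi\in\Ord$ define, in $L$,
$$e_{\beta,\xi}(\sigma,\tau)=\|\Phi(\xi,\sigma^{-1}\dot H_\beta)=\Phi(\xi,\tau^{-1}\dot H_\beta)\|.$$
By \eqref{symmetry} this is a random partition of $Q_\beta$. Let $\{b_n\}$ be its first labelling in the canonical well-order of $L$, and put $r_{\beta,\xi}(t)=\{n\mid b_n\in t\}$ for $t\in T_\beta$. By \eqref{labels}, for $t,t'\in T_\beta$ we have
$$\Phi(\xi,t)=\Phi(\xi,t')\iff r_{\beta,\xi}(t)=r_{\beta,\xi}(t').$$
Given $x\in\N$, take the lexicographically least $(\beta,\xi)$ such that $x=\Phi(\xi,t)$ for some $t\in T_\beta$, and put $j(x)=(\beta,\xi,r_{\beta,\xi}(t))$. By the equivalence above, $j$ is well defined and injective. It is definable and takes values in $\N$, so its restriction to any set in $\N$ belongs to $\N$. Coding pairs of ordinals by ordinals gives (3).

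\subsection{Theorem \ref{total} (4)}
We may assume $\lambda>\omega$. Then in $L$ the set $\bigcup_{\beta<\lambda}\B_\beta$ is metrically closed, so it equals $\B$. By the countable chain condition, cardinals are preserved and $\lambda$ is regular in $L[H]$.

Let $f:\delta\to\N$ lie in $L[H]$, where $\delta<\lambda$. By regularity there are a single $\beta<\lambda$ and ordinals $\xi_i$ with $f(i)=\Phi(\xi_i,H_\beta)$. Take a name for $\{\xi_i\}_{i<\delta}$ and choose in $L$, for each $i$, a maximal antichain deciding its $i$th term. These antichains are countable, so they all lie in one $\B_{\beta'}$ with $\beta\leq\beta'<\lambda$. Hence $f$ is definable from $H_{\beta'}$ and belongs to $\N$.

Given an instance of $\DC_\delta$ in $\N$, we can now make the choices using $\AC$ in $L[H]$. The resulting sequence and all its initial segments lie in $\N$. This completes the proof of Theorem \ref{total}.

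\section{Theorem \ref{local}}\label{secB}

This section is carried out in $\ZF$. The axioms for a positive cone of $G$, conjugation invariant or not, form a propositional theory. Any finitely many of them concern a finitely generated subgroup. So (1) implies (2) and (4), as is well known, and clearly (2) implies (3). For the converses we use Boolean powers.

\begin{construction}
Let $\Fil$ be a proper filter on a set $I$. Call $Y\subseteq I$ \emph{null} if $I\setminus Y\in\Fil$. For a group $K$, let $K[\Fil]$ be the group of functions $I\to K$ with finite range, modulo those which equal $1$ outside a null set. For $g\in K$ and $Y\subseteq I$, let $g_Y$ be the class of the function equal to $g$ on $Y$ and to $1$ elsewhere.

The functions constant on the pieces of a given finite partition of $I$ yield a subgroup isomorphic to $K^n$, where $n$ is the number of non-null pieces. Every finite subset of $K[\Fil]$ lies in such a subgroup. So if $K$ is bi-orderable or left-orderable, then $K[\Fil]$ has the same property locally.
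\end{construction}

In an ordered abelian group write $|g|=\max(g,g^{-1})$, and write $g\ll h$ if $|g|^n<|h|$ for all $n\in\omega$.

\begin{lemma}\label{dominate}
Let $c\in K\setminus\{1\}$. Suppose that $K[\Fil]$ has a left-order in which $c_Y\ll c_Z$ or $c_Z\ll c_Y$ whenever $Y,Z$ are disjoint and non-null. Then $\Fil$ extends to an ultrafilter.
\end{lemma}

\begin{proof}
The elements $c_Y$ generate an abelian group. Let $\mathcal U$ consist of those $Y\subseteq I$ with $|c_Y|>|c_{I\setminus Y}|$. Then $\Fil\subseteq\mathcal U$. Any finite partition of $I$ has a non-null piece $Y_0$ with $c_Y\ll c_{Y_0}$ for all other pieces $Y$, and a union of pieces is in $\mathcal U$ exactly when it includes $Y_0$. Each instance of an ultrafilter axiom can be checked within one finite partition, so $\mathcal U$ is an ultrafilter.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Let $K$ be the group of affine maps $s\mapsto2^ns+q$ with $n\in\Z$ and $q\in\Z[\frac12]$. It is metabelian, and the lexicographic order on the pairs $(n,q)$ is a bi-order. So (3) gives a bi-order on $K[\Fil]$. Let $c(s)=s+1$ and $t(s)=2s$, so that $tct^{-1}=c^2$. Let $Y,Z$ be disjoint and non-null, say with $|c_Y|<|c_Z|$. Conjugating by $t_Y^n$ gives $|c_Y|^{2^n}<|c_Z|$ for all $n\in\omega$. Thus Lemma \ref{dominate} applies.
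\end{proof}

\begin{proof}[Proof that (4) implies (1)]
Let $K$ be the group of increasing homeomorphisms of $\mathbb R$. It is left-ordered by comparing two maps at the first rational, in a fixed enumeration, where they differ. For $q\in\Q$ let $c^q$ be translation by $q$, and let $c=c^1$. There are $x,y,z\in K$ and $j\in\Z$ with
$$x^2=y^3=z^7=c,\qquad xyz=c^j.$$
This is the example of Thurston and Bergman \cite{B}. The rotations through $2\pi/2$, $2\pi/3$, $2\pi/7$ about the vertices of a suitably oriented hyperbolic triangle with angles $\pi/2$, $\pi/3$, $\pi/7$ have product $1$. We take $x,y,z$ to be the lifts to $\mathbb R$ of their actions on the boundary circle, with translation numbers $1/2$, $1/3$, $1/7$.

By (4), $K[\Fil]$ has a left-order. Suppose that $Y,Z$ are disjoint and non-null, and that neither $c_Y\ll c_Z$ nor $c_Z\ll c_Y$. Put $d^q=(c^{\epsilon q})_Z$, with $\epsilon=\pm1$ chosen so that $d^1>1$. Then $q\mapsto d^q$ is increasing, and each $d^q$ commutes with $K_Y=\{g_Y\mid g\in K\}$. If $g,h\in K_Y$ satisfy $g<d^p$ and $h<d^q$, then
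$$gh<gd^q=d^qg<d^{p+q}\qquad\text{and}\qquad d^{-p}<g^{-1}.$$
The same holds with all inequalities reversed. Hence
$$M=\{g\in K_Y\mid d^{-n}<g<d^n\text{ for some }n\in\omega\}$$
is a subgroup, and $\rho(g)=\inf\{q\mid g<d^q\}$ defines a homomorphism $M\to\mathbb R$.

Our supposition gives $c_Y\in M$ and $\rho(c_Y)\neq0$. The roots $x_Y,y_Y,z_Y$ lie between $1$ and $c_Y$, so they are in $M$ too. Applying $\rho$ to $x_Yy_Yz_Y=c_Y^j$ yields $j=\frac12+\frac13+\frac17$, which is not an integer. So Lemma \ref{dominate} applies.
\end{proof}

\section{Theorem \ref{converse}}\label{secC}

After constructing the model, we order its torsion-free abelian groups. We then show that the other groups in the theorem have series with torsion-free abelian factors.

\subsection{The model}
Force over $L$, with finite conditions, a sequence $\{a_i\}_{i\in\omega}$ in $2^\omega$ and a function $E:[\omega]^2\to\Z/2$. Call the extension $L[H]$. The conditions of the form $q=(s_0,\dots,s_{m-1};e)$, where the $s_i$ are binary strings of a common length and $e:[m]^2\to\Z/2$, are dense. Let $A=\{a_i\mid i\in\omega\}$, ordered lexicographically, and regard $E$ as a function on pairs from $A$. Genericity gives the extension property:

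\begin{itemize}
\item[(E)] For each finite $D\subseteq A$, each $f:D\to\Z/2$ and each binary string $s$, some $a\in A\setminus D$ extends $s$ and has $E(a,d)=f(d)$ for all $d\in D$.
\end{itemize}

Divide $A$ into \emph{blocks} according to the position of the first digit $1$. For distinct $a,b,c$ in a common block put
$$R(a,b,c)=E(a,b)+E(b,c)+E(a,c).$$
Thus $R$ is a two-graph on each block. Take $O=(A,R)$ and $\N'=\N(O,A)$.

To \emph{switch} $E$ at $a$ is to add $1$ to its value on every pair containing $a$. This does not change $R$. Conversely, a function $d$ from the pairs of a finite set to $\Z/2$ which sums to zero on every triangle has the form
\begin{equation}\label{switch}
d(i,j)=u(i)+u(j).
\end{equation}
To see this, fix $i_0$ and take $u(i_0)=0$ and $u(i)=d(i_0,i)$ for $i\neq i_0$.

Tuples from $A$ will always have distinct entries. For tuples of equal length, write $\bar b\equiv_\ell\bar c$ if each $b_i$ has the same block and the same first $\ell$ digits as $c_i$, and the map $b_i\mapsto c_i$ preserves $R$. The classes of $\equiv_\ell$ are called \emph{$\ell$-cells}. A cell is specified by a finite code, so it is definable.

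The next lemma adapts the continuity property of Cohen's model.

\begin{lemma}\label{continuity}
Let $\varphi$ be a formula with $O$ and ordinals as parameters. If $\varphi(\bar b)$ holds in $L[H]$, then for all large $\ell$ it holds throughout the $\ell$-cell of $\bar b$. Moreover, every set of ordinals definable from $\bar b$ lies in $L[\bar b]$.
\end{lemma}

\begin{proof}
Let $\bar b$ have length $k$. Say that $q=(s_0,\dots,s_{m-1};e)$ \emph{fits} $\bar b$ if $m\geq k$, each $b_i$ extends $s_i$, and $R(b_h,b_i,b_j)=e(h,i)+e(i,j)+e(h,j)$ whenever the left side is defined. Both assertions follow once we show that
\begin{center}
$\varphi(\bar b)$ holds if and only if some $q$ which fits $\bar b$ forces $\varphi(\dot a_0,\dots,\dot a_{k-1})$.
\end{center}
We use three operations on the generic: permuting finitely many indices, switching at a point, and changing $E$ on a pair which meets two blocks. Each produces a generic with the same extension and the same $O$.

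If $\varphi(\bar b)$ holds, permute indices so that $\bar b$ lists the first $k$ reals. A sufficiently strong condition in the new generic is as required.

Conversely, let $q$ fit $\bar b$ and force $\varphi(\dot a_0,\dots,\dot a_{k-1})$. Apply \eqref{switch} within each block to $E(b_i,b_j)-e(i,j)$. After finitely many switches and changes between blocks, we have $E(b_i,b_j)=e(i,j)$ for all $i<j<k$. By (E) for this new generic, $\bar b$ extends to an $m$-tuple realizing all of $q$. Move its entries to the first $m$ positions. The resulting generic contains $q$, so $\varphi(\bar b)$ holds.
\end{proof}

\begin{lemma}\label{fine}
For each ordinal $\kappa$ there is in $\N'$ an ultrafilter on $[\kappa]^{<\omega}$ which contains $\{J\mid\xi\in J\}$ for every $\xi<\kappa$.
\end{lemma}

\begin{proof}
Halpern and L\'evy \cite{HL} proved that Cohen's basic model $L(A)$ satisfies the ultrafilter lemma, so it contains such an ultrafilter. We have $L(A)\subseteq\N'$, and by Lemma \ref{continuity} the two models have the same subsets of $[\kappa]^{<\omega}$.
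\end{proof}

A finite set $S\subseteq A$ \emph{supports} $x$ if $x$ is definable from the members of $S$. As $A$ is totally ordered, this is the same as being definable from $S$.

\begin{lemma}\label{support}
Each $x\in\N'$ has a least support, denoted $\supp(x)$. Consequently the ordering principle holds in $\N'$.
\end{lemma}

\begin{proof}
It suffices to show that if $S$ and $S'$ support $x$ and $a\in S\setminus S'$, then $S\setminus\{a\}$ supports $x$. Let $\bar s$ list $S\setminus\{a\}$ and let $\bar t$ list $S'\setminus S$. Write
$$x=\Phi(\xi,(\bar s,a))=\Phi(\eta,(\bar s,\bar t)).$$
The second equality holds throughout some $\ell$-cell $C$ containing $(\bar s,a,\bar t)$.

Let $a'\neq a$ satisfy $(\bar s,a')\equiv_\ell(\bar s,a)$. Then there is $\epsilon\in\Z/2$ with $E(a',s_i)=E(a,s_i)+\epsilon$ for all $s_i$ in the block of $a$. By (E), choose $\bar t'$ outside $S\cup\{a'\}$ so that
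\begin{itemize}
\item $t_i'$ has the same block and the same first $\ell$ digits as $t_i$;
\item the map $(\bar s,a,\bar t)\mapsto(\bar s,a,\bar t')$ preserves $E$; and
\item $E(a',t_i')=E(a,t_i)+\epsilon$ for all $i$.
\end{itemize}
Both $(\bar s,a,\bar t')$ and $(\bar s,a',\bar t')$ lie in $C$. Therefore
$$\Phi(\xi,(\bar s,a'))=\Phi(\eta,(\bar s,\bar t'))=\Phi(\xi,(\bar s,a))=x.$$
So $x$ is the common value of $\Phi(\xi,(\bar s,a'))$ over all $a'$ for which $(\bar s,a')$ lies in a certain cell. This defines $x$ from $\bar s$.

Finally, $x$ is determined by $\supp(x)$ and the least $\xi$ with $x=\Phi(\xi,\supp(x))$, and such pairs have a definable total order.
\end{proof}

\subsection{Abelian groups}

\begin{proposition}\label{abelian}
In $\N'$ every torsion-free abelian group is bi-orderable.
\end{proposition}

\begin{proof}
Such a group embeds in its tensor product with $\Q$, so it suffices to order $\Q$-vector spaces. Let $W\in\N'$ be one, and let $S$ support $W$ together with its operations. The vectors supported by $S$ form a subspace $W^0$. Well-order $W^0$ by the least $\xi$ with $w=\Phi(\xi,S)$, and take as a basis the vectors which are not in the span of their predecessors.

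For $c\in A\setminus S$ let $W^{\leq c}$ consist of those $w$ for which all members of $\supp(w)\setminus S$ are at most $c$. Define $W^{<c}$ similarly. These are subspaces, and $W_c=W^{\leq c}/W^{<c}$ is a vector space in $\N'$ supported by $S\cup\{c\}$.

We define when a nonzero $w\in W$ is \emph{positive for $(W,S)$}, for all pairs $(W,S)$ at once, by recursion on $|\supp(w)\setminus S|$. If $w\in W^0$, it is positive when its last nonzero coordinate is positive. Otherwise let $c=\max(\supp(w)\setminus S)$. The image $w'$ of $w$ in $W_c$ is nonzero, and it is supported by $\supp(w)\cup S$. So
$$|\supp(w')\setminus(S\cup\{c\})|<|\supp(w)\setminus S|.$$
Declare $w$ positive for $(W,S)$ when $w'$ is positive for $(W_c,S\cup\{c\})$.

By induction, exactly one of $w$ and $-w$ is positive. We check that the sum of positive vectors $u,w$ is positive by induction on the size of $D=(\supp(u)\cup\supp(w))\setminus S$. This is clear if $D=\emptyset$. Otherwise let $c=\max D$. The images of $u$ and $w$ in $W_c$ are each positive or zero, and are not both zero. By induction their sum is positive. Hence $u+w\in W^{\leq c}\setminus W^{<c}$, and $u+w$ is positive by definition.

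The set of positive vectors is definable from $S$, so it is a positive cone in $\N'$.
\end{proof}

\subsection{A compactness principle}
A \emph{constraint} on a set $X$ is a formal inequality of one of the two kinds
$$v(x_0)\geq\min(v(x_1),v(x_2)),\qquad v(x_0)>\min(v(x_1),v(x_2)),$$
whose \emph{variables} $x_0,x_1,x_2\in X$ need not be distinct. The pointwise minimum of finitely many solutions is again a solution. For problems with a fixed finite set of values, closure properties of this sort give compactness in $\ZF$ \cite{RTW,LSSTZ}. Here the values are unbounded, and we combine the same idea with finite approximations to $(A,R)$.

\begin{proposition}\label{minclosed}
Let $\Con\in\N'$ be a set of constraints on $X\in\N'$, each finite subset of which has a solution with values in $\omega$. Then in $\N'$ there is a solution $v:X\to\Lambda$ of $\Con$, for some totally ordered set $\Lambda$.
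\end{proposition}

\begin{proof}
Let $\bar s$ list a support $S$ of $(X,\Con)$. For $x\in X\cup\Con$ let $\bar b_x$ be $\bar s$ followed by the increasing enumeration of $\supp(x)\setminus S$, and let $\xi_x$ be least with $x=\Phi(\xi_x,\bar b_x)$. The \emph{$\ell$-type} of $x$ is the pair consisting of $\xi_x$ and the code of the $\ell$-cell of $\bar b_x$. Fix an infinite ordinal $\kappa$ above all the $\xi_x$.

Let $c\in\Con$ have variables $x_0,x_1,x_2$. Each $\bar b_{x_i}$ is a subtuple of $\bar b_c$. For a tuple $\bar b$ of the same length as $\bar b_c$, let $\bar b^{(i)}$ be the corresponding subtuple. Say that $\ell$ is \emph{good} for $c$ if, for every $\bar b\equiv_\ell\bar b_c$ beginning with $\bar s$, the set $\Phi(\xi_c,\bar b)$ is a constraint in $\Con$ of the same kind as $c$, with variables $\Phi(\xi_{x_i},\bar b^{(i)})$ for $i=0,1,2$. Since $\Con$ is definable from $\bar s$, Lemma \ref{continuity} shows that all large $\ell$ are good for $c$.

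Let $J\in[\kappa]^{<\omega}$ and $\ell=|J|$. Let $\Con_J$ be the set of $c\in\Con$ such that
\begin{itemize}
\item $\ell$ is good for $c$;
\item $J$ contains $\xi_c$, and contains $\xi_x$ for each variable $x$ of $c$; and
\item $\bar b_c$ has length at most $\ell$, and each entry has a $1$ among its first $\ell$ digits.
\end{itemize}
Each $c\in\Con$ lies in $\Con_J$ for all $J$ including some fixed finite set. The variables of $\Con_J$ have only finitely many $\ell$-types.

\medskip
\noindent\textbf{Claim.} $\Con_J$ has a solution in $\omega$ whose value on a variable depends only on its $\ell$-type.
\medskip

First we find a finite set $Z$ with $S\subseteq Z\subseteq A$ such that (E) has a witness in $Z$ whenever $D\subseteq Z$, $|D|<\ell$, and $s$ is a nonzero string of length $\ell$. Adjoin to $S$, abstractly, $n$ new points for each such string, and choose the new values of $E$ by fair coin tosses. The number of requirements is polynomial in $n$, and each fails with probability at most $(1-2^{-\ell})^{n-\ell}$. For large $n$ some outcome meets them all. By (E), that outcome is realized in $A$ over $S$.

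The set $Z$ has the following property.
\begin{itemize}
\item[($*$)] If $c\in\Con_J$ and a tuple from $Z$ is $\equiv_\ell$ to a subtuple of $\bar b_c$, then it can be completed within $Z$ to a tuple $\equiv_\ell\bar b_c$.
\end{itemize}
Indeed, suppose that the subtuple $\bar d$ has been matched with $\bar z$. By \eqref{switch} there is $u$ with $E(z_i,z_j)=E(d_i,d_j)+u(i)+u(j)$ whenever $d_i,d_j$ share a block. A further entry $d$ of $\bar b_c$ is matched by any new $z\in Z$ which has the same first $\ell$ digits as $d$ and satisfies $E(z,z_i)=E(d,d_i)+u(i)$ for all $i$.

For $x$ a member or a variable of $\Con_J$, let $Z_x$ be the set of tuples from $Z$ which begin with $\bar s$ and are $\equiv_\ell\bar b_x$. By ($*$) these sets are nonempty, and $\bar b\mapsto\bar b^{(i)}$ maps $Z_c$ onto $Z_{x_i}$ when $c$ has variables $x_0,x_1,x_2$. The constraints $\Phi(\xi_c,\bar b)$ with $c\in\Con_J$ and $\bar b\in Z_c$ form a finite subset of $\Con$, because $J$ and $Z$ are finite. Let $f$ solve them in $\omega$, and put
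$$w(x)=\min\{f(\Phi(\xi_x,\bar z))\mid\bar z\in Z_x\}.$$
This depends only on the $\ell$-type of $x$. Given $c\in\Con_J$, choose $\bar b\in Z_c$ so that $\bar b^{(0)}$ attains the minimum for $x_0$. Then
$$w(x_0)=f(\Phi(\xi_{x_0},\bar b^{(0)}))\geq\min_{i=1,2}f(\Phi(\xi_{x_i},\bar b^{(i)}))\geq\min(w(x_1),w(x_2)),$$
and the first inequality is strict if $c$ is. This proves the claim.

A solution as in the claim is given by a finite function on $\ell$-types, which is an element of $L$. Take the first such function in the well-order of $L$, and let $v_J:X\to\omega$ be the resulting solution, extended by $0$. The family $\{v_J\}$ is definable from $\bar s$, so it lies in $\N'$. Let $\mathcal U$ be given by Lemma \ref{fine} and put
$$x\preceq y\iff\{J\mid v_J(x)\leq v_J(y)\}\in\mathcal U.$$
This is a total preorder in $\N'$. Let $\Lambda$ be the associated totally ordered set and $v:X\to\Lambda$ the quotient map. Each constraint is satisfied by $v_J$ for $\mathcal U$-almost all $J$, and hence by $v$.
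\end{proof}

\subsection{Theorem \ref{converse} (1), (2) \& (3)}
Work in $\N'$. Let $G$ be a group as in (1) or (2). It is torsion-free. On $X=G\setminus\{1\}$ impose all instances of the following in which the identity does not occur as a variable:
\begin{enumerate}[(i)]
\item $v(gh)\geq\min(v(g),v(h))$;
\item $v(g^n)\geq v(g)$ and $v(g)\geq v(g^n)$, for $n\in\Z\setminus\{0\}$;
\item $v([h,g])>\min(v(g),v(h))$;
\item in case (1) only, $v([h,g])>v(g)$.
\end{enumerate}
We check that the constraints with variables in a finite set $X_0\subseteq X$ can be solved in $\omega$.

In case (1) let $K=\langle X_0\rangle$. Let $K_n$ consist of the elements having a positive power in the $n$th term of the lower central series of $K$. Then $K_n$ is a normal subgroup and $K/K_n$ is torsion-free nilpotent. In such a group an element with a central positive power is central, so $[K,K_n]\leq K_{n+1}$. The hypothesis gives $\bigcap_nK_n=\{1\}$. Thus $v(g)=\max\{n\mid g\in K_n\}$ is a solution.

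In case (2) we follow Burns and Hale \cite{BH}. As long as $X_i\neq\emptyset$, pick an epimorphism $\phi_i:\langle X_i\rangle\to\Z$ and let $X_{i+1}=X_i\cap\ker\phi_i$, a proper subset of $X_i$. Put $v(g)=\max\{i\mid g\in X_i\}$. An element of $X_0$ with a nonzero power in $\langle X_i\rangle$ is killed successively by $\phi_0,\dots,\phi_{i-1}$, so it lies in $X_i$. This gives (i) and (ii). A commutator of members of $X_i$ is also killed by $\phi_i$, which gives (iii).

Proposition \ref{minclosed} now provides a solution $v:X\to\Lambda$. Put $v(1)=\infty$, and for $t\in\Lambda$ let
$$G^{\geq t}=\{g\mid v(g)\geq t\},\qquad G^{>t}=\{g\mid v(g)>t\}.$$
These are subgroups by (i) and (ii). By (iii), $G^{>t}$ is normal in $G^{\geq t}$ with abelian quotient, and by (ii) the quotient is torsion-free. Applying Proposition \ref{abelian} to $\bigoplus_{t\in\Lambda}G^{\geq t}/G^{>t}$ orders all the quotients simultaneously.

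Let $P$ be the set of $g\neq1$ whose image in $G^{\geq v(g)}/G^{>v(g)}$ is positive. It contains exactly one of $g,g^{-1}$ for each $g\neq1$. If $g,h\in P$ and $t=\min(v(g),v(h))$, then the images of $g,h$ in $G^{\geq t}/G^{>t}$ are nonnegative and not both zero. Hence $v(gh)=t$ and $gh\in P$. So $P$ is a positive cone, which proves (2). In case (1), constraint (iv) shows that $hgh^{-1}=[h,g]g$ has the same value and the same image as $g$. So $P$ is invariant under conjugation, which proves (1).

For (3), given a partial order $\prec$, apply Proposition \ref{minclosed} to the constraints $v(y)>v(x)$ for $x\prec y$. Then break ties using a total order from Lemma \ref{support}.

\subsection{Theorem \ref{converse} (4)}
Consider in $\N'$ the system of equations
$$E'(a,b)+E'(b,c)+E'(a,c)=R(a,b,c)$$
over $\Z/2$, with one unknown $E'(a,b)$ for each unordered pair within a block. Every finite subsystem is solved by a finite restriction of $E$. The ultrafilter lemma would therefore give a solution $E'\in\N'$.

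Let $\bar s$ list a support of $E'$, and take distinct $a,b,c$ in a block which misses $\bar s$. By Lemma \ref{continuity} there is $\ell$ such that $E'(a',b')=E'(a,b)$ whenever $(\bar s,a',b')\equiv_\ell(\bar s,a,b)$, and likewise for the other two pairs. Now $R$ is undefined on every triple from $(\bar s,a,b)$ which involves $a$ or $b$, and likewise for the other pairs. So the three equalities hold for all distinct $a',b',c'$ in this block which share their first $\ell$ digits with $a,b,c$ respectively. Adding them shows that $R(a',b',c')=R(a,b,c)$ for all such triples. This contradicts (E), and the proof of Theorem \ref{converse} is complete.

\section{Concluding Remarks}\label{concluding}

The separation from the ordering principle in Corollary \ref{between} holds in the presence of dependent choices. We have not proved this for the separation from the ultrafilter lemma: $\DC$ fails in $\N'$, since by Lemma \ref{continuity} the set $A$ has no countably infinite subset there.

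\begin{question}
Does any of the statements in Corollary \ref{between} imply the ultrafilter lemma over $\ZF+\DC$?
\end{question}

The four statements all fail in $\N$ and all hold in $\N'$, so our models do not distinguish them from one another.

\begin{question}
Which implications among them are provable in $\ZF$, apart from the evident ones from (ii) and (iv) to (iii)?
\end{question}

\begin{thebibliography}{LSSTZ}

\bibitem[B]{B} G. M. Bergman, \emph{Right orderable groups that are not locally indicable}, Pacific J. Math. 147 (1991), 243--248.

\bibitem[BDS]{BDS} R. Berr, F. Delon, J. Schmid, \emph{Ordered fields and the ultrafilter theorem}, Fund. Math. 159 (1999), 231--241.

\bibitem[BH]{BH} R. G. Burns, V. W. D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972), 441--445.

\bibitem[C]{C} S. M. Corson, \emph{Bi-orders do not arise from total orders}, Canad. Math. Bull., published online 2021. Numbering refers to arXiv:2004.13798 (April 2020).

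\bibitem[FT]{FT} U. Felgner, J. K. Truss, \emph{The independence of the prime ideal theorem from the order-extension principle}, J. Symbolic Logic 64 (1999), 199--215.

\bibitem[F]{F} D. H. Fremlin, \emph{Measure Theory, Vol. 3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem[HL]{HL} J. D. Halpern, A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[HS]{HS} P. Holy, J. Schilhan, \emph{The ordering principle and higher dependent choice}, arXiv:2510.14821.

\bibitem[J1]{J1} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[J2]{J2} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[LSSTZ]{LSSTZ} A. Li, I. Shah, M. Snodgrass, R. Thornton, R. Zhou, \emph{Compactness principles for CSPs and the axiom of choice}, arXiv:2609.33873.

\bibitem[M]{M} A. R. D. Mathias, \emph{The order extension principle}, Proc. Sympos. Pure Math. 13, Part II, Amer. Math. Soc., 1974, 179--183.

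\bibitem[P]{P} D. Pincus, \emph{Adding dependent choice}, Ann. Math. Logic 11 (1977), 105--145.

\bibitem[RTW]{RTW} D. Rorabaugh, C. Tardif, D. Wehlau, \emph{Logical compactness and constraint satisfaction problems}, arXiv:1609.05221.

\end{thebibliography}

\end{document}
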